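\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{The Bruhat order on a quasiparabolic set\\ need not be lexicographically shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasiparabolic sets generalize both the parabolic quotients of Coxeter groups and the fixed-point-free involutions. The published proof that their Bruhat orders are lexicographically shellable is known to have a gap. We show that the assertion is false: there is a quasiparabolic subgroup $H$ of a right-angled Coxeter group $W$ such that an interval of $W/H$ is neither $CL$-shellable nor dual $CL$-shellable. We also construct a quasiparabolic Bruhat interval which is a $CL$-shellable sphere but has no $R$-labeling, and hence no $EL$-labeling.
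\end{abstract}

{\em MSC-2020: 06A07, 05E45, 20F55, 52B22}

\section{Introduction and preliminaries}

Bruhat intervals in a Coxeter group and in its parabolic quotients are dual $CL$-shellable by a theorem of Bj\"orner and Wachs \cite{BW82}, and $EL$-shellable by a theorem of Dyer \cite{Dyer}. Can, Cherniavsky and Twelbeck \cite{CCT} proved $EL$-shellability for the fixed-point-free involutions of $S_{2n}$, which do not form a parabolic quotient. This paper asks whether these results are cases of one theorem.

The natural setting for such a theorem is due to Rains and Vazirani \cite{RV}. Let $(W,S)$ be a Coxeter system and $H\subseteq W$ a subgroup. Put $X=W/H$ and $x_0=H$, and let the {\em height} $\hgt(x)$ of $x\in X$ be the least length of an element $w$ with $wx_0=x$. Then $X$ and $H$ are called {\em quasiparabolic} if the following hold for all $x\in X$, $s\in S$ and all reflections $r\in W$.
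\begin{enumerate}
\item[(QP1)] If $\hgt(rx)=\hgt(x)$, then $rx=x$.
\item[(QP2)] If $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$, then $rx=sx$.
\end{enumerate}
The {\em Bruhat order} on $X$ is generated by the relations $rx<x$ with $\hgt(rx)<\hgt(x)$. Parabolic quotients are quasiparabolic, and the fixed-point-free involutions are the motivating example of \cite{RV}.

Theorem 6.4 of \cite{RV} asserts that the intervals of such a set are shellable balls or spheres, and the proof is by a lexicographic labeling of maximal chains. As reported in \cite{CCT}, the proof of lexicographic shellability has a flaw, and it was left open there whether it can be repaired. Abdallah, Hansson and Hultman \cite{AHH} later proved by a different method that the open intervals are PL balls or spheres. They also settled a related conjecture of Hultman \cite{Hu08}. Their method does not produce shellings.

Our first main result, Theorem \ref{T:main}, shows that no repair is possible. We construct a quasiparabolic Bruhat interval that is neither $CL$-shellable nor dual $CL$-shellable. The obstruction is to ordering the atoms, or the coatoms, at all, so it does not depend on the choice of labeling. Our second main result, Theorem \ref{T:R}, gives an interval in which no edge labeling even has a unique increasing chain in each subinterval. That interval is nevertheless a $CL$-shellable sphere (Theorem \ref{T:sphere}). We do not decide whether all quasiparabolic intervals have shellings of some non-lexicographic kind.

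Separating examples of this sort are known among general posets. Vince and Wachs \cite{VW} and Walker \cite{Walker} found shellable posets that are not lexicographically shellable, and like them we argue through recursive atom orderings. Li \cite{Li} found $CL$-shellable posets that are not $EL$-shellable, and Ehrenborg and Readdy \cite{ER} found Eulerian posets without $R$-labelings. What is new here is that the failures occur in quasiparabolic Bruhat orders.

The paper is organized as follows. Section \ref{S:covers} describes covering relations and isolates the obstruction. Section \ref{S:main} proves the first main result and Section \ref{S:R} the second. Section \ref{S:complex} treats the order complex of one of our two families of examples, and Section \ref{S:final} contains remarks and open questions.

\medskip

We write $[m]=\{1,\dots,m\}$, we use $\sd$ for symmetric difference, and we write $x\lessdot y$ when $y$ covers $x$. Let $P$ be a finite graded poset with $\hat0$ and $\hat1$. An {\em $R$-labeling} of $P$ labels the covering relations by elements of a poset so that each interval has exactly one maximal chain with weakly increasing labels. It is an {\em $EL$-labeling} if this chain is always lexicographically first. A $CL$-labeling is defined in the same way, except that a label may depend on the part of the chain below it.

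We use only the following characterization \cite[Theorem 3.2]{BW83}: $P$ is $CL$-shellable if and only if it has a {\em recursive atom ordering}. A poset of length $1$ has one by convention. For greater length, it is a linear order on the atoms with these two properties.
\begin{enumerate}
\item[(R1)] For each atom $a$, the interval $[a,\hat1]$ has a recursive atom ordering that begins with those of its atoms which cover an atom of $P$ preceding $a$.
\item[(R2)] If an atom $a'$ precedes an atom $a$ and $a,a'<u$, then there is $v\le u$ that covers both $a$ and some atom preceding $a$.
\end{enumerate}
We call $P$ {\em dual $CL$-shellable} if its dual is $CL$-shellable. Every $EL$-shellable poset is $CL$-shellable, and all of these properties pass to intervals.

\section{Covering relations}
\label{S:covers}

\subsection{Deletion sets}

From now on $W$ is {\em right-angled}: its defining relations are $s^2=1$ for $s\in S$, and $st=ts$ for certain pairs of generators. Let $X=W/H$. A word $\omega=s_k\cdots s_1$ {\em represents} the element $x=\omega x_0$, and it is {\em reduced} if $k=\hgt(x)$. Its {\em deletions} are the $k$ elements $s_k\cdots\widehat{s_i}\cdots s_1x_0$, listed with multiplicity.

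We adapt to $X$ the permutation action that is commonly used to prove the exchange property; see \cite[Chapter 1]{BB}. For $x\in X$ and a finite set $E\subseteq X$, put
\begin{equation}\label{E:action}
s(x,E)=(sx,\ sE\sd\{x\})\qquad (s\in S).
\end{equation}
Then
\begin{equation}\label{E:two}
st(x,E)=(stx,\ stE\sd\{sx\}\sd\{tx\})\qquad(s,t\in S).
\end{equation}
Thus $s^2$ acts trivially, and commuting generators have commuting actions. Hence (\ref{E:action}) defines an action of $W$. By induction on $k$, a word $\omega$ sends $(x_0,\emptyset)$ to $(\omega x_0,E)$, where $E$ consists of the elements that occur an odd number of times among the deletions of $\omega$.

If $H$ fixes $(x_0,\emptyset)$, then this set depends only on $x=\omega x_0$. We then denote it by $D(x)$, so that
\begin{equation}\label{E:D}
D(sx)=sD(x)\sd\{x\}.
\end{equation}

\begin{Lemma}\label{L:D}
Suppose that $H$ fixes $(x_0,\emptyset)$.
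\begin{enumerate}
\item[(a)] $X$ is quasiparabolic, and its Bruhat order is generated by the relations $x'<x$ for $x'\in D(x)$.
\item[(b)] If $x'<x$, then every word representing $x$ has a proper subword representing $x'$.
\item[(c)] If the deletions of a word representing $x$ are pairwise distinct, then the word is reduced and $D(x)$ is the set of its deletions.
\item[(d)] Every finite subset of $X$ has an upper bound.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) An element of $D(x)$ is a deletion of a reduced word for $x$. So it has the form $rx$ for a reflection $r$, and its height is less than $\hgt(x)$.

Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false, and put
$$
\varepsilon(x,x')=[x'\in D(x)]+[x\in D(x')] \pmod 2.
$$
By (\ref{E:D}), replacing $(x,x')$ by $(sx,sx')$ changes the two summands by $[sx'=x]$ and $[sx=x']$, which are equal. Thus $\varepsilon$ is $W$-invariant. Equation (\ref{E:D}) also gives $\varepsilon(x,sx)=1$. Every reflection $r$ is conjugate to a generator, so $\varepsilon(x,rx)=1$ for all $r$ and $x$.

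Therefore exactly one of $rx\in D(x)$ and $x\in D(rx)$ holds. It follows that $\hgt(rx)\ne\hgt(x)$, and that $\hgt(rx)<\hgt(x)$ if and only if $rx\in D(x)$. This gives (QP1) and the description of the order. Under the hypotheses of (QP2) we have $rx\notin D(x)$, while $srx=(srs)sx$ lies in $D(sx)$. By (\ref{E:D}) this forces $srx=x$, that is, $rx=sx$.

(b) An element of $D(x)$ is a deletion of every word for $x$. Now use (a) and induction.

(c) If the word has $k$ letters, then $|D(x)|=k$. No word for $x$ has fewer than $|D(x)|$ letters.

(d) Let $s*x$ be the larger of $x$ and $sx$, and suppose that $x'\in D(x)$. If $x'=sx$, then $s*x'=s*x$. Otherwise $sx'\in D(sx)$ by (\ref{E:D}), so $x'<x$ and $sx'<sx$, and hence $s*x'\le s*x$. Thus $x\mapsto s*x$ is order-preserving, and $x\le s*x$. Concatenate reduced words for the given elements and apply the corresponding operators to $x_0$. The result lies above each of the elements.
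\end{proof}

\subsection{Squares}

Call an interval a {\em square} if it is isomorphic to the face lattice of a quadrilateral. Its {\em diagonals} are the two pairs of atoms that have no common cover in the interval. The dual of a square is again a square.

\begin{Lemma}\label{L:square}
Let $[\hat0,z]$ be a square in $P$. In a recursive atom ordering of $P$, the two atoms of one diagonal cannot both precede the two atoms of the other.
\end{Lemma}

\begin{proof}
Suppose that a diagonal $\{a',a\}$ comes first, with $a'$ preceding $a$. By (R2), some $v\le z$ covers both $a$ and an earlier atom. The only earlier atom below $z$ is $a'$. Thus $v$ covers $a$ and $a'$, a contradiction.
\end{proof}

\section{Main Theorem}
\label{S:main}

\begin{Theorem}\label{T:main}
There are a right-angled Coxeter group $W$ of rank $22$, a quasiparabolic subgroup $H\subseteq W$, and an element $y\in W/H$ such that the Bruhat interval $[x_0,y]$ is neither $CL$-shellable nor dual $CL$-shellable. In particular, neither this interval nor its dual is $EL$-shellable.
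\end{Theorem}

We obstruct the two directions separately and then take a product.

\subsection{Atoms}

Let $W$ be the right-angled Coxeter group with the $15$ generators $a_i$, $b_j$, $c_{ij}$, where $i,j\in[3]$, and with the commutation relations
$$
a_ib_j=b_ja_i,\qquad a_ic_{ij}=c_{ij}a_i,\qquad b_jc_{ij}=c_{ij}b_j\qquad(i,j\in[3]).
$$
Let $H$ be generated by all products $a_ia_{i'}$, $b_jb_{j'}$ and $c_{ij}c_{i'j'}$.

\begin{Proposition}\label{P:atoms}
The set $X=W/H$ is quasiparabolic and has an interval that is not $CL$-shellable.
\end{Proposition}

\begin{proof}
For each generator $st$ of $H$ we have $sx_0=tx_0$, so $st$ fixes $(x_0,\emptyset)$ by (\ref{E:two}). Hence Lemma \ref{L:D} applies.

Counting the $a$'s, $b$'s and $c$'s in a word modulo $2$ defines a homomorphism $W\to(\mathbb Z/2)^3$ that is trivial on $H$. So every element of $X$ has a well-defined {\em type} in $(\mathbb Z/2)^3$. Deletions of letters with different names have different types, and are therefore distinct.

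\medskip
{\em Step 1: Nine covers of one element.}
The element $x=a_ib_jx_0=b_ja_ix_0$ does not depend on $i$ or $j$. Put
$$
v_{ij}=c_{ij}x=a_ib_jc_{11}x_0 .
$$
By Lemma \ref{L:D}(c), we have $\hgt(x)=2$, $\hgt(v_{ij})=3$ and $x\lessdot v_{ij}$.

To see that the nine elements $v_{ij}$ are distinct, we use an auxiliary $W$-set. It consists of four symbols $(\alpha,\beta)$ with $\alpha,\beta\in\{0,1\}$, and sixteen symbols $\langle p,q\rangle$ with $0\le p,q\le3$. The generators act as follows, fixing all symbols that are not mentioned:
\begin{align*}
a_i&:\quad (0,\beta)\leftrightarrow(1,\beta),\quad \langle 0,q\rangle\leftrightarrow\langle i,q\rangle;\\
b_j&:\quad (\alpha,0)\leftrightarrow(\alpha,1),\quad \langle p,0\rangle\leftrightarrow\langle p,j\rangle;\\
c_{ij}&:\quad (\alpha,\beta)\leftrightarrow\langle\alpha i,\beta j\rangle.
\end{align*}
The involutions $a_i$ and $b_j$ act on different coordinates, so they commute. Both preserve the set of eight symbols moved by $c_{ij}$, and on this set $a_i,b_j,c_{ij}$ flip the three coordinates of a cube. Hence the relations of $W$ hold. The subgroup $H$ fixes $(0,0)$, and the resulting equivariant map from $X$ sends $v_{ij}$ to $\langle i,j\rangle$. So the $v_{ij}$ are distinct.

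\medskip
{\em Step 2: Squares.}
Choose indices with $i\ne i'$ and $l\notin\{j,j'\}$; we allow $j=j'$. Put
$$
z=b_l\,c_{ij}\,b_{j'}\,a_{i'}\,c_{11}\,x_0 .
$$
We claim that $[x,z]$ is a square with diagonals
\begin{equation}\label{E:diag}
\{v_{il},\,v_{i'j'}\}\quad\text{and}\quad\{v_{ij},\,v_{i'l}\}.
\end{equation}
The word for $z$ has four subwords of length $4$ that contain $a_{i'}$. Each has one repeated name. The table lists the two deletions obtained by omitting a letter with that name.
$$
\begin{array}{l|l}
e_1=c_{ij}\,b_{j'}\,a_{i'}\,c_{11}\,x_0 & v_{i'j'},\ v_{ij}\\
e_2=b_l\,c_{ij}\,a_{i'}\,c_{11}\,x_0 & v_{i'l},\ v_{il}\\
e_3=b_l\,b_{j'}\,a_{i'}\,c_{11}\,x_0 & v_{i'j'},\ v_{i'l}\\
e_4=b_l\,c_{ij}\,b_{j'}\,a_{i'}\,x_0 & v_{ij},\ v_{il}
\end{array}
$$
The only identity here that is not immediate is
$$
b_lc_{ij}a_{i'}x_0=b_lc_{ij}a_ix_0=b_la_ic_{ij}x_0=v_{il}.
$$
The four elements in (\ref{E:diag}) are distinct by Step 1. By Lemma \ref{L:D}(c), each $e_k$ therefore has height $4$, and the two elements in its row are the only members of $D(e_k)$ of type $(1,1,1)$. In particular, $e_1,\dots,e_4$ are distinct. The fifth deletion of the word for $z$ has a different type from all of them. Hence $\hgt(z)=5$ and $z$ covers each $e_k$.

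Now let $x<w<z$. By Lemma \ref{L:D}(b), $w$ is represented by a proper subword of the word for $z$, and this subword contains a word for $x$. Considering types, it contains $a_{i'}$ and at least one $b$. Its length is at most $4$ and has the parity of $\hgt(w)\in\{3,4\}$, so it equals $\hgt(w)$.

If the length is $4$, then $w$ is one of the $e_k$. If the length is $3$, then $w$ is one of the four elements in (\ref{E:diag}), because the only other candidate, $b_lb_{j'}a_{i'}x_0=a_{i'}x_0$, has height $1$. The table gives the relations between heights $3$ and $4$, and the claim follows.

The involution $a_i\leftrightarrow b_i$, $c_{ij}\leftrightarrow c_{ji}$ preserves $W$ and $H$. It fixes $x$ and sends $v_{ij}$ to $v_{ji}$. So we also have the squares obtained from (\ref{E:diag}) by transposing the indices.

\medskip
{\em Step 3: There is no atom ordering.}
By Lemma \ref{L:D}(d), some $y\in X$ lies above the tops of all these squares. The nine elements $v_{ij}$ are atoms of $[x,y]$. Suppose that $[x,y]$ has a recursive atom ordering. For $0\le k\le 9$, let $M_k$ be the $3\times3$ matrix with entry $1$ in position $(i,j)$ if $v_{ij}$ is among the first $k$ of these nine atoms, and with entry $0$ otherwise.

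Any two nonconstant rows of $M_k$ are equal. Indeed, suppose that rows $i$ and $i'$ are nonconstant, and that column $l$ has a $1$ in row $i$ and a $0$ in row $i'$. Then row $i$ has a $0$ in some column $j\ne l$, and row $i'$ has a $1$ in some column $j'\ne l$. Thus the first diagonal in (\ref{E:diag}) precedes the second, contrary to Lemma \ref{L:square}. By transposition, any two nonconstant columns of $M_k$ are equal as well.

If the three ones of $M_3$ do not fill a row, then all its nonzero rows are nonconstant, hence equal, and the ones fill a column. By symmetry we may assume that they fill a row. The matrix $M_4$ has a single further one. Its three columns are then nonconstant and not all equal, which is a contradiction.
\end{proof}

\subsection{Coatoms}

Fix $m\ge4$. Let $N$ be the set of unordered pairs $q=\{\{i,j\},\{k,l\}\}$ of disjoint $2$-subsets of $[m]$, so that $|N|=3\binom m4$. For $U\subseteq N$, define a set partition $\pi(U)$ of $[m]$ as follows.
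\begin{enumerate}
\item All blocks of $\pi(N)$ are singletons.
\item For $q=\{\{i,j\},\{k,l\}\}$, the blocks of $\pi(N\setminus\{q\})$ are $\{i,j\}$, $\{k,l\}$ and singletons.
\item If $|N\setminus U|\ge2$, then $\pi(U)$ has a single block.
\end{enumerate}
If $U\subseteq U'$, then $\pi(U')$ refines $\pi(U)$.

Let $W_m$ be the free product of two elementary abelian $2$-groups, the first with basis $s_1,\dots,s_m$ and the second with basis $\{t_q: q\in N\}$. This is a right-angled Coxeter group of rank $m+3\binom m4$. Put $t_U=\prod_{q\in U}t_q$, and let
$$
H_m=\big\langle\, t_U\,s_is_j\,t_U\ :\ U\subseteq N,\ \text{$i$ and $j$ lie in the same block of $\pi(U)$}\,\big\rangle .
$$
Let $Y_m$ be the set of pairs $(U,B)$, where $U\subseteq N$ and $B$ is a set of blocks of $\pi(U)$. Order it by
\begin{equation}\label{E:order}
(U,B)\le(U',B')\iff U\subseteq U'\ \text{and every member of $B$ contains a member of $B'$}.
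\end{equation}
Its maximum is $y=(N,\pi(N))$.

\begin{Proposition}\label{P:Y}
The set $W_m/H_m$ is quasiparabolic, and $Y_m$ is isomorphic to one of its lower Bruhat intervals. The poset $Y_m$ is graded by $|U|+|B|$.
\end{Proposition}

\begin{proof}
Suppose that $i$ and $j$ lie in the same block of $\pi(U)$. Then $s_is_j$ fixes $t_{U'}x_0$ for every $U'\subseteq U$. We have $t_U(x_0,\emptyset)=(t_Ux_0,E)$, where $E$ consists of elements of this form. By (\ref{E:two}), $s_is_j$ fixes the pair $(t_Ux_0,E)$. Hence $H_m$ fixes $(x_0,\emptyset)$, and Lemma \ref{L:D} applies.

For $(U,B)\in Y_m$, let $s_B$ be a product of generators $s_i$, with one index $i$ from each member of $B$. The element $s_Bt_Ux_0$ does not depend on the choice of indices.

These elements are distinct for distinct pairs $(U,B)$. To see this, let $s_i$ act on $Y_m$ by adding the block containing $i$ to $B$, or removing it. Let $t_q$ send $(U,\emptyset)$ to $(U\sd\{q\},\emptyset)$ and fix all other pairs. This defines an action of the free product $W_m$. The subgroup $H_m$ fixes $(\emptyset,\emptyset)$, and $s_Bt_U$ sends this pair to $(U,B)$. We may therefore identify $(U,B)$ with $s_Bt_Ux_0$.

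The deletions of the word $s_Bt_U$ are of two kinds:
\begin{enumerate}
\item $(U,B\setminus\{\beta\})$, for $\beta\in B$;
\item $(U\setminus\{q\},B^q)$, for $q\in U$, where $B^q$ consists of the blocks of $\pi(U\setminus\{q\})$ that contain an odd number of members of $B$.
\end{enumerate}
They are distinct. By Lemma \ref{L:D}(c), they form $D(U,B)$, and $\hgt(U,B)=|U|+|B|$. They all lie in $Y_m$ and are below $(U,B)$ in the order (\ref{E:order}). So $Y_m$ is a Bruhat order ideal, on which the Bruhat order implies (\ref{E:order}).

Conversely, let $(U,B)\le(U',B')$ in the sense of (\ref{E:order}). Remove members of $B'$ until exactly one remains inside each member of $B$ and no others remain. Then remove the elements of $U'\setminus U$ one at a time. Each step is a deletion that lowers the height by one, and we arrive at $(U,B)$. Hence the two orders agree, $Y_m=[x_0,y]$, and $Y_m$ is graded as stated.
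\end{proof}

Let $y_i$ be obtained from $y$ by removing the block $\{i\}$, and let $y_{ik}$ be obtained by removing $\{i\}$ and $\{k\}$. For $q=\{\{i,j\},\{k,l\}\}$, put
$$
z_q=\big(N\setminus\{q\},\ \pi(N\setminus\{q\})\big).
$$
An element above $z_q$, other than $z_q$ itself, is a pair $(N,B)$ in which $B$ meets every block of $\pi(N\setminus\{q\})$. Therefore
\begin{equation}\label{E:topsquare}
[z_q,y]=\{\,z_q;\ \ y_{ik},\,y_{il},\,y_{jk},\,y_{jl};\ \ y_i,\,y_j,\,y_k,\,y_l;\ \ y\,\}.
\end{equation}
This is a square. The diagonals of its dual are $\{y_i,y_j\}$ and $\{y_k,y_l\}$.

\begin{Proposition}\label{P:coatoms}
For $m\ge4$, the poset $Y_m$ is not dual $CL$-shellable.
\end{Proposition}

\begin{proof}
Given any linear order on the coatoms of $Y_m$, let $y_i,y_j,y_k,y_l$ be the first four of $y_1,\dots,y_m$, in this order. By (\ref{E:topsquare}) and Lemma \ref{L:square}, it is not a recursive atom ordering of the dual of $Y_m$.
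\end{proof}

The smallest of these examples is $Y_4$. It has $16+3\cdot4+4\cdot2=36$ elements, and $W_4$ has rank $7$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Take the direct product of the group in Proposition \ref{P:atoms} with $W_4$, and the product of the two subgroups. The rank is $15+7=22$. A product of quasiparabolic sets, with the sum of the heights, is quasiparabolic \cite[Section 3]{RV}. Every reflection lies in one of the two factors, so the Bruhat order is the product order.

The product of the top elements of the intervals in Propositions \ref{P:atoms} and \ref{P:coatoms} defines a lower interval. It has a subinterval that is not $CL$-shellable, and a subinterval that is not dual $CL$-shellable.
\end{proof}

\section{Edge labelings with unique increasing chains}
\label{S:R}

Being an $R$-labeling is only the first of the two requirements on an $EL$-labeling. It does not provide a linear order on the coatoms, so Lemma \ref{L:square} does not apply. It does provide a tournament on them, and for $m\ge8$ this is enough.

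\begin{Theorem}\label{T:R}
For $m\ge8$, the quasiparabolic Bruhat interval $Y_m$ has no $R$-labeling.
\end{Theorem}

\begin{proof}
Suppose that it has one. For distinct $i,k\in[8]$, the interval $[y_{ik},y]$ has two maximal chains, and exactly one is increasing. Write $i\to k$ if the increasing chain passes through $y_i$. This defines a tournament on $[8]$.

Its in-degrees $d_1,\dots,d_8$ have mean $7/2$. By convexity,
$$
\sum_{k=1}^8\binom{d_k}{2}\ \ge\ 8\cdot\frac{(7/2)(5/2)}{2}=35>28=\binom82 .
$$
The left side counts the pairs consisting of a $2$-subset $\{i,j\}$ and a common out-neighbor of $i$ and $j$. So some $\{i,j\}$ has two common out-neighbors $k$ and $l$. Put $q=\{\{i,j\},\{k,l\}\}$.

By (\ref{E:topsquare}), the increasing chain of $[z_q,y_i]$ passes through $y_{ik}$ or $y_{il}$. Since $i\to k$ and $i\to l$, it remains increasing when $y$ is appended. The same holds for the increasing chain of $[z_q,y_j]$. Thus $[z_q,y]$ has two increasing maximal chains, a contradiction.
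\end{proof}

Using $W_8$ in place of $W_4$ in the proof of Theorem \ref{T:main}, we obtain the following.

\begin{Corollary}
There is a quasiparabolic Bruhat interval that is not $CL$-shellable, is not dual $CL$-shellable, and has no $R$-labeling.
\end{Corollary}

\section{The order complex of $Y_m$}
\label{S:complex}

The failures in Proposition \ref{P:coatoms} and Theorem \ref{T:R} are not visible in the topology of $Y_m$, or even in the shellability of its order complex.

\begin{Theorem}\label{T:sphere}
For $m\ge4$, the poset $Y_m$ is $CL$-shellable, and the order complex of its proper part is a shellable sphere of dimension $m+3\binom m4-2$.
\end{Theorem}

\begin{proof}
By Proposition \ref{P:Y}, the covers of $w=(U,B)$ are of two kinds. An {\em addition} adjoins to $B$ one further block of $\pi(U)$. For $q\notin U$, a {\em $q$-lift} replaces $U$ by $U\cup\{q\}$, and replaces each $\beta\in B$ by one block of $\pi(U\cup\{q\})$ contained in $\beta$.

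Every interval $[w,v]$ of length two has exactly two middle elements. Indeed, write $v=(U',B')$.
\begin{enumerate}
\item If $U'=U$, they are two additions.
\item If $U'=U\cup\{q,q'\}$, they are a $q$-lift and a $q'$-lift.
\item If $U'=U\cup\{q\}$ and some member of $B$ contains two members of $B'$, they are two $q$-lifts.
\item In the remaining case, they are an addition and a $q$-lift.
\end{enumerate}
This list also shows:
\begin{equation}\label{E:lift}
\text{if $w\lessdot a\lessdot v$ and $v$ is a $q$-lift of $a$, then the other middle element is a $q$-lift of $w$.}
\end{equation}

Divide the covers of $w$ into classes: each addition is a class by itself, and for each $q\notin U$ the $q$-lifts form one class. Order blocks by their least elements. Then order the $q$-lifts lexicographically, by the blocks they choose inside the successive members of $B$. Call an ordering of the covers of $w$ {\em admissible} if it lists the classes one after another, in any order, with each class ordered lexicographically. We prove by downward induction on $w$ that every admissible ordering is a recursive atom ordering of $[w,y]$.

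For (R1), fix a cover $a$ of $w$. If $a$ has $q$-lifts, then $a$ is not itself a $q$-lift of $w$. By (\ref{E:lift}), a $q$-lift of $a$ covers an atom preceding $a$ exactly when the class of $q$-lifts of $w$ precedes $a$. So the covers of $a$ that cover an earlier atom form a union of classes. Some admissible ordering begins with these classes, and the induction hypothesis applies to it.

For (R2), suppose that $a'$ precedes $a$, and that both lie below $u=(U',C)$.

\medskip
{\em Case 1: $a'$ is the addition of a block $\beta$.} Choose $\gamma\in C$ with $\gamma\subseteq\beta$, and let $v$ be the addition to $a$ of the block containing $\gamma$. Then $v\le u$, and $v$ covers $a'$.

\medskip
{\em Case 2: $a'$ is a $q$-lift and $a$ is not.} Since $q\in U'$, some $q$-lift $v$ of $a$ lies below $u$. By (\ref{E:lift}), $v$ covers a member of the class of $a'$, and this whole class precedes $a$.

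\medskip
{\em Case 3: Both are $q$-lifts.} Consider the first member of $B$ at which they differ, and suppose that $a'$ chooses $\gamma'$ there while $a$ chooses $\gamma$. Let $v$ be the addition of $\gamma'$ to $a$. Then $v\le u$. Moreover $v$ covers the $q$-lift obtained from $a$ by replacing $\gamma$ with $\gamma'$, and this lift precedes $a$.

\medskip
Thus $Y_m$ is $CL$-shellable, so its order complex is shellable \cite{BW83}. Since all intervals of length two have two middle elements, each face of codimension one lies in exactly two facets. A shellable complex with this property is a sphere \cite{DK}. Its dimension is $\hgt(y)-2=m+|N|-2$.
\end{proof}

In particular, $CL$-shellability implies neither dual $CL$-shellability nor $EL$-shellability, even for quasiparabolic Bruhat intervals. The posets $Y_4$ and $Y_8$ are the respective examples.

\section{Final Remarks}
\label{S:final}

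Our obstruction also excludes more permissive lexicographic methods. Suppose that the proper part of $P$ has a shelling in which maximal chains with the same atom are consecutive. This is the case for any lexicographic shelling from the bottom that gives distinct labels to the covers of $\hat0$.

Let $[\hat0,z]$ be a square, and fix a maximal chain of $[z,\hat1]$. Shellings restrict to links, so the chains through the fixed one induce a shelling of the $8$-cycle $(\hat0,z)$. If the first two atoms of the square formed a diagonal, then the third edge in this shelling would be disjoint from the first two edges, which is impossible. Hence the induced order on the atoms satisfies the conclusion of Lemma \ref{L:square}. That conclusion is all we used in Section \ref{S:main}, so we obtain the following.

\begin{Corollary}
The interval in Theorem \ref{T:main} has no shelling that groups the maximal chains by their atoms, and no shelling that groups them by their coatoms.
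\end{Corollary}

Three questions are not settled by this paper.
\begin{enumerate}
\item Is the order complex of every quasiparabolic Bruhat interval shellable? Any proof must produce shellings that are not lexicographic from either end. We do not know the answer for the interval in Proposition \ref{P:atoms}.
\item Is every quasiparabolic set of a {\em finite} Coxeter group lexicographically shellable? All the groups used here are infinite.
\item Is every Bruhat interval of involutions in a Coxeter group $EL$-shellable? Incitti \cite{Incitti} proved this for the classical Weyl groups and conjectured it in general; see also \cite{Hu05}. Our examples are not presented as posets of involutions, and we make no claim about that conjecture.
\end{enumerate}

\end{document}
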